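\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Ratios of characteristic polynomials]{Ratios of characteristic polynomials characterise polynomial ensembles and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a polynomial ensemble, the average of a product of ratios of characteristic polynomials is a determinant of averages of single ratios. We prove the converse. An $N$-point process on the line has this property if and only if it is a polynomial ensemble, up to deterministic points. A random Laguerre--P\'olya function has it if and only if it is a limit in law of characteristic polynomials of polynomial ensembles. Its non-deterministic zeros then form a determinantal process with an explicit kernel. This proves a corrected form of a conjecture of Bufetov and Lazag, whose literal form we disprove. A dimension-free concentration inequality shows that, for polynomial ensembles, convergence in law implies convergence of all balanced ratio averages. We also remove the invertibility assumption and the bound on the number of denominators from a formula of Akemann, Strahov and W\"urfel.
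\end{abstract}
\maketitle

\section{Introduction}

A polynomial ensemble \cite{KS} is a process of $N$ real points whose density is a Vandermonde determinant times a second, arbitrary determinant. The class contains the unitary ensembles, with or without external source, and the squared singular values of many matrix products. Let $D(z)=\prod_k(z-x_k)$ be the characteristic polynomial of the points. This paper determines which processes satisfy the identity
\begin{equation}\label{intro}
\E\prod_{j=1}^n\frac{D(z_j)}{D(w_j)}
=\det\left[\frac1{w_k-z_j}\right]^{-1}
\det\left[\frac1{w_k-z_j}\,\E\frac{D(z_j)}{D(w_k)}\right].
\end{equation}

For orthogonal polynomial ensembles, \eqref{intro} goes back to Fyodorov and Strahov \cite{FS}, see also \cite{BDS}. Borodin, Olshanski and Strahov \cite{BOS} showed that its formal power series version is equivalent to Giambelli compatibility. In their examples they deduced the determinantal form of the correlation functions from it, by taking residues and jumps. Akemann, Strahov and W\"urfel \cite{ASW} proved Giambelli compatibility and \eqref{intro} for all polynomial ensembles. For a subclass, the invertible ensembles, they also expressed the average of $M$ characteristic polynomials divided by $L\le N$ others as an $(M+2L)$-fold integral \cite[Theorem 2.9]{ASW}. Determinants for unequal numbers of factors were found by Delvaux \cite{Del} for multiple orthogonal polynomial ensembles, see also \cite{KG}. His formulas assume that the Riemann--Hilbert problems for neighbouring multi-indices are solvable, and they bound $L-M$.

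For infinitely many points, Bufetov and Lazag \cite{BL} proved \eqref{intro} for regularised products over rigid determinantal processes with integrable projection kernels. They conjectured that a Giambelli compatible process must be determinantal (Conjecture 1 of the arXiv version). Apart from this conjecture, the works above concern sufficient conditions for \eqref{intro}. On the level of formal series, \eqref{intro} is Fay's identity for a KP tau function, and the Giambelli relations are Pl\"ucker relations. This algebra does not by itself determine the process, as our examples show.

Our main results are necessary and sufficient conditions. Theorem \ref{Finite} says that the single identity \eqref{intro} with $n=N$ forces an $N$-point process to be a polynomial ensemble, up to deterministic points. Theorem \ref{Limit} covers finite and infinite processes together: the random Laguerre--P\'olya functions satisfying \eqref{intro} for all $n$ are exactly the limits of polynomial ensembles. Theorem \ref{Kernel} gives the correlation kernel of their zeros. We assume neither densities, nor rigidity, nor any symmetry of a kernel.

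The paper is organised as follows. Section \ref{S2} states the results. It begins with Theorem \ref{Ratios}, which extends \cite[Theorem 2.9]{ASW} to all polynomial ensembles and all $M,L$. That theorem is a modest step beyond \cite{Del,KG} and rests on the same Schur complement idea. Sections \ref{S3}--\ref{S6} contain the proofs. Section \ref{S7} gives two examples: one shows that Theorem \ref{Finite} is sharp, and the other refutes the conjecture of \cite{BL} as it is stated there. Appendix \ref{App} collects estimates for Laguerre--P\'olya functions.

\section{Definitions and statement of results}\label{S2}

\subsection{Polynomial ensembles}
Write $\Delta_N(x)=\prod_{j<k}(x_j-x_k)=\det[x_k^{N-l}]$.

\begin{defn}
A \emph{polynomial ensemble} is a probability measure on $\R^N$ of the form
\begin{equation}\label{PE}
\frac1{Z}\,\Delta_N(x)\det[\varphi_l(x_k)]_{k,l=1}^N\prod_{k=1}^N\nu(dx_k),
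\end{equation}
where $\nu$ is $\sigma$-finite and the $\varphi_l$ are real with $\int(1+|x|)^{N-1}|\varphi_l|\,d\nu<\infty$.
\end{defn}

In \cite{ASW}, $\nu$ is Lebesgue measure on an interval. Let $\mathsf m$ be the matrix with entries $\mathsf m_{k,l}=\int x^{N-k}\varphi_l\,d\nu$. By Andr\'eief's formula $Z=N!\det\mathsf m$, so $\mathsf m$ is invertible. Put
\[
K_N(z,y)=\sum_{k,l=1}^N z^{N-k}(\mathsf m^{-1})_{l,k}\,\varphi_l(y),\qquad
\Pi f(z)=\int K_N(z,y)f(y)\,\nu(dy).
\]
Thus $\Pi f$ is the unique polynomial of degree less than $N$ with $\int(f-\Pi f)\varphi_l\,d\nu=0$ for all $l$.

\subsection{Averages of arbitrary ratios}
For $w\notin\R$ and $k\geq0$ define
\begin{equation}\label{RP}
R(z,w)=\frac1{w-z}-\int\frac{K_N(z,y)}{w-y}\,\nu(dy),\qquad
P_k(z)=z^{N+k}-\Pi[x^{N+k}](z),
\end{equation}
and define $Q_k$ by the expansion $-R(z,w)=\sum_{k\ge0}Q_k(w)z^{N-1-k}$ for $|z|>|w|$. Note that $Q_k(w)=w^{k-N}$ for $k\ge N$.

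\begin{thm}\label{Ratios}
Consider any polynomial ensemble and any $M,L\ge0$. Let $z_1,\dots,z_M\in\C$ and $w_1,\dots,w_L\in\C\setminus\R$ be pairwise distinct. If $M>L$, assume that $\int|x|^{N+M-L-1}|\varphi_l|\,d\nu<\infty$ for all $l$. Then
\[
\E\,\frac{\prod_{m=1}^MD(z_m)}{\prod_{l=1}^LD(w_l)}=
\begin{cases}
\dfrac{\det\big[R(z_m,w_l)\ \big|\ P_k(z_m)\big]}{\det\big[(w_l-z_m)^{-1}\ \big|\ z_m^k\big]},& M\ge L,\\[4mm]
\dfrac{\det\big[R(z_m,w_l)\ ;\ Q_k(w_l)\big]}{\det\big[(w_l-z_m)^{-1}\ ;\ w_l^k\big]},& M\le L.
\end{cases}
\]
Here $0\le k<|M-L|$, a bar appends columns, and a semicolon appends rows.
\end{thm}

The denominators are Cauchy--Vandermonde determinants. They are equal to $\pm\Delta_M(z)\Delta_L(w)/\prod_{m,l}(w_l-z_m)$.

Suppose now that $\varphi_l=\varphi(a_l,\cdot)$, where each $\pi_k(a)=\int x^k\varphi(a,x)\,\nu(dx)$ is a monic polynomial of degree $k$. Let $\cT$ be the linear map on polynomials with $\cT\pi_k=z^k$, and put $A(s)=\prod_l(s-a_l)$. The invertible ensembles of \cite{ASW} are those for which, in addition, $\varphi$ is analytic and $\cT p(z)=\int_{I'}F(s,z)p(s)\,ds$ for some function $F$ and contour $I'$.

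\begin{cor}\label{Inv}
In this situation
\[
K_N(z,y)=\sum_{l=1}^N\frac{\varphi(a_l,y)}{A'(a_l)}\,\cT\Big[\frac{A(s)}{s-a_l}\Big](z).
\]
In Theorem \ref{Ratios} one may replace $P_k$ by $\cT[s^kA(s)]$, and $Q_k$ with $k<N$ by
\[
\sum_{l=1}^N\frac{a_l^k}{A'(a_l)}\int\frac{\varphi(a_l,y)}{w-y}\,\nu(dy).
\]
\end{cor}

For an invertible ensemble the sums over $l$ are contour integrals around $a_1,\dots,a_N$. Hence the $(M+2L)$-fold integral of \cite{ASW} reduces to a determinant of size $\max(M,L)$ whose entries are at most triple integrals, and the result remains valid for $L>N$.

\subsection{A characterisation of polynomial ensembles}
A \emph{Laguerre--P\'olya function} is a non-zero locally uniform limit of real polynomials with only real zeros. By a classical theorem \cite[Chapter VIII]{Levin}, these are the functions
\begin{equation}\label{Had}
c\,z^{m}e^{-\gamma_1z-\gamma_2z^2/2}\prod_k(1-\alpha_kz)e^{\alpha_kz}
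\end{equation}
with real parameters, $c\neq0$, $m\in\mathbb Z_{\geq0}$, $\gamma_2\ge0$ and $\sum\alpha_k^2<\infty$.

\begin{defn}
A random Laguerre--P\'olya function $\Psi$ is \emph{admissible} if $\E|\Psi(z)/\Psi(w)|^p<\infty$ for all non-real $z,w$ and all $p>0$. A point $y$ is a \emph{frozen zero} if $\Psi(y)=0$ almost surely.
\end{defn}

Since $|\Psi(x+iy)|$ increases with $|y|$, admissibility only asks that the averages in \eqref{intro}, with $\Psi$ in place of $D$, converge absolutely. The characteristic polynomial of any $N$ random real points is admissible, because $(z-x)/(w-x)$ is bounded for $x\in\R$. We put
\[
r(z,w)=\frac{\Psi(z)}{(w-z)\Psi(w)},\qquad R(z,w)=\E\,r(z,w),\qquad G=\frac{\Psi'}{\Psi}.
\]
For polynomial ensembles this agrees with \eqref{RP}, by Theorem \ref{Ratios}. Identity \eqref{intro} now takes the form
\[
\E\det[r(z_j,w_k)]_{j,k=1}^n=\det[R(z_j,w_k)]_{j,k=1}^n,\tag{$F_n$}
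\]
for all pairwise distinct $z_j\in\C$ and $w_k\in\C\setminus\R$. It is unaffected when $\Psi$ is multiplied or divided by a deterministic entire function with only real zeros.

Recall from \cite{BOS} that $x_1,\dots,x_N$ are \emph{Giambelli compatible} if their Schur polynomials satisfy $\E s_\lambda=\det[\E s_{(p_j|q_k)}]$ for every partition $\lambda=(p_1,\dots,p_d|q_1,\dots,q_d)$.

\begin{thm}\label{Finite}
Let $N\ge2$, let $x_1,\dots,x_N$ be arbitrary real random variables, and let $\Psi=D$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(F_N)$ holds.
\item[(ii)] $(F_n)$ holds for all $n$.
\item[(iii)] The multiset $\{x_1,\dots,x_N\}$ is the union of a deterministic multiset and a polynomial ensemble, either of which may be empty.
\end{enumerate}
If $\E\exp(\varepsilon\max_k|x_k|)<\infty$ for some $\varepsilon>0$, they are also equivalent to
\begin{enumerate}
\item[(iv)] $x_1,\dots,x_N$ are Giambelli compatible.
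\end{enumerate}
If the points have a joint density, there are no deterministic points in {\rm(iii)}, and $\nu$ can be taken to be Lebesgue measure.
\end{thm}

In particular, no biorthogonal ensemble with a density satisfies \eqref{intro} for all $n$ unless it is a polynomial ensemble. So the restriction to this class in \cite{ASW} is not an artefact of the method. Example \ref{Ex1} shows that $(F_N)$ cannot be replaced by $(F_{N-1})$, and that finiteness of all moments does not suffice for (iv) to imply (iii).

\subsection{Limits of polynomial ensembles}
Convergence in law of entire functions refers to the topology of locally uniform convergence.

\begin{thm}\label{Limit}
For a random Laguerre--P\'olya function $\Psi$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Psi$ is admissible and satisfies $(F_n)$ for all $n$.
\item[(b)] There are characteristic polynomials $D_p$ of polynomial ensembles and real constants $b_p$ such that $\Psi_p(z)=e^{b_pz}D_p(z)$ satisfies $\Psi_p/\Psi_p(i)\to\Psi/\Psi(i)$ in law as $p\to\infty$.
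\end{enumerate}
If {\rm(a)} holds, one can take $b_p=0$ and ensembles with bounded, compactly supported $\varphi_l$ and Lebesgue measure $\nu$. Along every sequence as in {\rm(b)},
\[
\E\prod_{j=1}^n\frac{\Psi_p(z_j)}{\Psi_p(w_j)}\longrightarrow\E\prod_{j=1}^n\frac{\Psi(z_j)}{\Psi(w_j)}\qquad(n\geq1,\ z_j\in\C,\ w_j\notin\R).
\]
\end{thm}

Affine maps preserve polynomial ensembles, so (b) includes scaling limits. No uniform integrability is assumed in (b). It is supplied by the next result.

\begin{prop}\label{Conc}
For every polynomial ensemble, every $w\notin\R$ and every $c\in\C$, the resolvent $G(w)=\sum_k(w-x_k)^{-1}$ satisfies
\begin{gather}
\E|G(w)-\E G(w)|^2=\frac{1-|\E[D(w)/D(\bar w)]|^2}{4(\im w)^2},\label{var}\\
\E\exp\re\big[c\,(G(w)-\E G(w))\big]\le\exp\frac{|c|^2}{8(\im w)^2}.\label{subg}
\end{gather}
\end{prop}

The constant $8$ is optimal: take $N=1$, $x_1=\pm1$ with equal probabilities, $w=i$, and real $c\to0$. Concentration inequalities for self-adjoint projection kernels were proved by Breuer and Duits \cite{BD}. The kernel $K_N$ need not be self-adjoint.

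\subsection{The correlation kernel}
Let $X$ be the counting measure of the zeros of an admissible $\Psi$, with multiplicities. Its intensity $\mu=\E X$ is locally finite by Lemma \ref{LP}. The Palm expectation $\E^y$ is defined by $\E[\,\cdot\,X(dy)]=\E^y[\,\cdot\,]\,\mu(dy)$. By Lemma \ref{Frozen}, frozen zeros can be divided out without affecting $(F_n)$.

\begin{thm}\label{Kernel}
Let $\Psi$ be admissible, have no frozen zeros, and satisfy $(F_n)$ for some $n\ge2$. Then $R(y,i)\ne0$ for all real $y$. For $\mu$-almost every $y$ the function
\begin{equation}\label{K}
K(z,y)=\frac{R(z,i)-\E^y r(z,i)}{R(y,i)}
\end{equation}
is entire in $z$ and real for real $z$. The zeros of $\Psi$ are almost surely simple, and for $m\le n$ their $m$-th correlation measure is
\[
\det[K(y_a,y_b)]_{a,b=1}^m\,\mu(dy_1)\cdots\mu(dy_m).
\]
In particular, if $(F_n)$ holds for all $n$, the zeros form a determinantal process.
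\end{thm}

If $X$ is simple but has frozen points, we give each of them unit mass and extend $K$ by an identity block. Hence \emph{every simple point process that is the zero set of an admissible function satisfying all $(F_n)$ is determinantal}. This is the corrected form of the conjecture of \cite{BL}. The correction is that the identities must be imposed with the $w_k$ in both half-planes, see Example \ref{Ex2}. As in \cite{BL}, we do not treat processes with $\sum_{x}(1+x^2)^{-1}=\infty$.

\section{Proof of Theorem \ref{Ratios} and Corollary \ref{Inv}}\label{S3}

Let $\cL f$ be the polynomial of degree less than $N$ that interpolates $f$ at $x_1,\dots,x_N$. For distinct $x_a$, column operations give
\begin{equation}\label{border}
\det\begin{bmatrix}f_k(z_j)&z_j^{N-l}\\ f_k(x_a)&x_a^{N-l}\end{bmatrix}
=\Delta_N(x)\,\det[(f_k-\cL f_k)(z_j)]_{j,k=1}^n,
\end{equation}
where $1\le j,k\le n$ and $1\le a,l\le N$. Assume that all $f_k\varphi_l$ are $\nu$-integrable. Multiply \eqref{border} by $Z^{-1}\det[\varphi_l(x_a)]$ and integrate. On the left this produces a factor $N!/Z$ and replaces evaluation at $x_a$ by integration against $\varphi_a\,d\nu$. Subtracting $\Pi f_k$ from the $k$-th column then clears the lower left block. Since $Z=N!\det\mathsf m$, we get
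\begin{equation}\label{master}
\E\det[(f_k-\cL f_k)(z_j)]=\det[(f_k-\Pi f_k)(z_j)].
\end{equation}

For $f(x)=(w-x)^{-1}$ we have $(f-\cL f)(z)=r(z,w)$, with $\Psi=D$. For $f(x)=x^{N+k}$, the difference $f-\cL f$ is $D$ times a monic polynomial of degree $k$. If $M\ge L$, apply \eqref{master} to the functions $(w_l-x)^{-1}$, $1\le l\le L$, and $x^{N+k}$, $0\le k<M-L$. Extract $D(z_m)$ from the rows and $1/D(w_l)$ from the columns, and reduce the monic polynomials to monomials. This gives the first formula.

If $M<L$, start from $(F_L)$, which has just been proved. For $0\le k<L-M$, expand both sides at $z_{M+1+k}=\infty$ and take the coefficient of $z_{M+1+k}^{N-1-k}$. This commutes with the expectation, because $r(z,w)-(w-z)^{-1}$ is a polynomial in $z$ with bounded coefficients. The coefficient of $z^{N-1-k}$ in $-r(z,w)$ is $1/D(w)$ times a monic polynomial in $w$ of degree $k$. Row operations give the second formula.

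For the corollary, note that $\int(\cT p)\varphi_l\,d\nu=p(a_l)$ for every polynomial $p$. So the $a_l$ are distinct, and the polynomials $\cT[A(s)/(s-a_l)]/A'(a_l)$ form the basis dual to the $\varphi_l$. This proves the formula for $K_N$.

Next, $\cT[s^kA(s)]$ is monic of degree $N+k$ and is annihilated by $\Pi$. Hence it is $P_k$ plus a combination of $P_0,\dots,P_{k-1}$. Finally, for $k<N$ the coefficient of $z^{N-1-k}$ in $\cT[A(s)/(s-a_l)]$ is the value at $a_l$ of a monic polynomial of degree $k$ that does not depend on $l$. Both replacements are therefore unitriangular and leave the determinants unchanged. \qed

\section{Proof of Theorem \ref{Kernel}}\label{S4}

As in \cite{BOS,DF}, correlation functions will be read off from jumps across the real axis. For a general process it is not clear that the jump of $R$ is a measure, since the residues of $r$ contain $1/\Psi'(x)$, which need not be integrable. We first show that $(F_2)$ removes this difficulty.

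\subsection{Consequences of $(F_2)$}
Put
\[
r^\circ(z,w)=r(z,w)-\frac1{w-z},\qquad R^\circ=\E r^\circ,\qquad B(z,w)=\E\frac{\Psi(z)}{\Psi(w)}.
\]
The function $r^\circ$ is holomorphic on $\C\times(\C\setminus\R)$, and $r^\circ(w,w)=-G(w)$. By Lemma \ref{LP} and Cauchy's estimates, it is bounded on compact sets by $Ce^{C\Gamma}$, where $\Gamma=|G(i)|$ has all exponential moments. This justifies the limits taken under expectations below.

Multiplying $(F_n)$ by $w_n-z_n$ and letting $z_n\to w_n$ gives $(F_{n-1})$. Suppose instead that we subtract $(w_n-z_n)^{-1}$ times $(F_{n-1})$ from $(F_n)$, and then let $z_n\to w_n=w$. The corner entries of the two determinants become $-G(w)$ and $-\E G(w)$. We call this \emph{merging} the last pair of variables.

Merge the last pair in $(F_2)$, with $(z_1,w_1)=(z,v)$. The factor $\Psi(w)$ cancels in $r(z,w)r(w,v)$, and we obtain
\begin{equation}\label{key}
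R(z,w)R(w,v)=\Cov\big(G(w),r^\circ(z,v)\big)+\frac{B(z,v)}{(w-z)(v-w)}.
\end{equation}
Here $\Cov(\xi,\xi')=\E\xi\xi'-\E\xi\,\E\xi'$, without complex conjugation. Formulas of this type for resolvents are familiar from \cite{BE}.

Next use $(F_2)$ with real $z_1=y$, $z_2=y'$ and with $w_1=i$, $w_2=-i$. Since $\Psi$ is real, it reads
\begin{equation}\label{pos}
(y'-y)\,\E\frac{\Psi(y)\Psi(y')}{|\Psi(i)|^2}
=(1+y^2)(1+y'^2)\im\big(R(y,i)\overline{R(y',i)}\big).
\end{equation}
If $R(y,i)=0$, divide by $y'-y$ and let $y'\to y$. We get $\E|\Psi(y)/\Psi(i)|^2=0$, so $y$ is frozen. Hence $R(\cdot,i)$ has no real zeros.

\subsection{The jump of $R$}
The poles at $z=i$ cancel in \eqref{K}, so the numerator equals $R^\circ(z,i)-\E^yr^\circ(z,i)$. For bounded $J\subset\R$ we have
\[
\int_J\E^y[e^{C\Gamma}]\,\mu(dy)=\E[X(J)e^{C\Gamma}]<\infty .
\]
Therefore $K(\cdot,y)$ is entire for $\mu$-almost every $y$, and for every $\rho$ the function
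\[
\kappa_\rho(y)=\sup_{|z|\le\rho}|K(z,y)|
\]
is locally $\mu$-integrable. Under $\E^y$ we have $\Psi(y)=0$, so $K(y,y)=1$ for $\mu$-almost every $y$.

Let $\db=\pi^{-1}\partial/\partial\bar w$, taken in the sense of distributions on $\C$. Thus $\db(w-y)^{-1}=\delta_y$ and $\db G=X$. Fix a compact real interval. Let $U$ be a bounded complex neighbourhood of it, symmetric about $\R$, whose closure avoids $i$ and the zeros of $R(\cdot,i)$. With $v=i$, equation \eqref{key} can be rewritten as
\[
R^\circ(z,w)R(w,i)=\Cov\big(G(w),r^\circ(z,i)\big)+\frac{B(z,i)-B(w,i)}{(w-z)(i-w)}.
\]
The last term and $1/R(w,i)$ are holomorphic and bounded for $w\in U$. By Lemma \ref{LP}, $\int_U|G|\le C\Gamma$. Hence $R^\circ(z,\cdot)$ is bounded in $L^1(U)$, locally uniformly in $z\in\C$. By Fubini's theorem, $\db$ of the covariance is the measure $(\E^yr^\circ(z,i)-R^\circ(z,i))\,\mu(dy)$. We conclude that on $U$
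\begin{equation}\label{jump}
\db R(z,\cdot)=\delta_z-K(z,y)\,\mu(dy),\qquad \db(-\E G)=-K(y,y)\,\mu(dy).
\end{equation}
For real $z$ we have $R(z,\bar w)=\overline{R(z,w)}$, so the first measure is real. By continuity in $z$, for almost every $y$ the value $K(z,y)$ is real for all real $z$.

\subsection{Induction on the number of points}
For bounded measurable $f$ with compact support in $\R^m$, let $X^{[m]}(f)$ be the sum of $f$ over ordered $m$-tuples of different zeros. A zero of multiplicity $q$ counts as $q$ different zeros. Let $z_1,\dots,z_\ell,w_1,\dots,w_\ell$ be distinct and non-real, and put
\[
d_\ell=\det[r(z_j,w_k)]_{j,k=1}^\ell,\qquad
\cD_{\ell,m}(y)=\det\begin{bmatrix}R(z_j,w_k)&K(z_j,y_b)\\ R(y_a,w_k)&K(y_a,y_b)\end{bmatrix},
\]
where $1\le j,k\le\ell$ and $1\le a,b\le m$. We claim that
\begin{equation}\label{mixed}
\E\big[d_\ell\,X^{[m]}(f)\big]=\int f\,\cD_{\ell,m}\,d\mu^{\otimes m}\qquad\text{whenever }\ell+m\le n.
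\end{equation}
For $m=0$ this is $(F_\ell)$. Assume it for some $m$ and all $\ell\le n-m$, and let $\ell+m+1\le n$. Shrink $U$ so that its closure avoids the $z_j$ and $w_k$.

Take \eqref{mixed} for $\ell+1$ and merge the last pair at a point $w\in U\setminus\R$, using \eqref{mixed} for $\ell$ in the subtraction. We apply $\db$ to both sides of the resulting identity.

On the left, each term of the determinant that avoids the corner contains a product $r(z_j,w)r(w,w_k)$. In this product $\Psi(w)$ cancels, so the term is holomorphic in $U$. The corner contributes $-G(w)d_\ell$. Hence $\db$ of the left side is
\[
-\E\big[d_\ell\,X^{[m]}(f)\,X(dy)\big].
\]

On the right, the matrix of $\cD_{\ell,m}$ is bordered by a new row and a new column. Apart from the corner, the new row has the entries $R(w,w_k)$ and $K(w,y_b)$, which are holomorphic in $U$. The new column has the entries $R(z_j,w)$, $R(y_a,w)$ and $-\E G(w)$. Expand along this column. For $(y_1,\dots,y_m)$ in the support of $f$, its entries are bounded in $L^1(U)$. Its cofactors are holomorphic in $U$ and bounded by $C\prod_b\kappa_\rho(y_b)$, for $\rho$ large. So we may apply $\db$ under the integral and use \eqref{jump}.

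The terms containing $K$ add up to $-\cD_{\ell,m+1}(y_1,\dots,y_m,y)\,\mu(dy)$. The term $\delta_{y_a}$ is multiplied by the cofactor of $R(y_a,w)$, evaluated at $w=y_a$. At that point the new row and the row of $y_a$ agree outside the new column. Exchanging these two rows shows that the cofactor equals $-\cD_{\ell,m}$. Testing against a smooth function $g$ with compact support in $U$, we find
\[
\E\big[d_\ell\,X^{[m]}(f)\,X(g)\big]
=\int (f\otimes g)\,\cD_{\ell,m+1}\,d\mu^{\otimes(m+1)}
+\int \tilde f\,\cD_{\ell,m}\,d\mu^{\otimes m},
\]
where $\tilde f(y)=f(y)\sum_ag(y_a)$. On the other hand,
\[
X^{[m]}(f)\,X(g)=X^{[m+1]}(f\otimes g)+X^{[m]}(\tilde f).
\]
The terms with $\tilde f$ cancel by the induction hypothesis. This proves \eqref{mixed} for $f\otimes g$. The interval was arbitrary, and such products determine a measure on $\R^{m+1}$, so the induction is complete.

The case $\ell=0$ of \eqref{mixed} gives the correlation measures. For $m=2$ the determinant vanishes on the diagonal, so there are almost surely no multiple zeros. \qed

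\section{Proof of Theorem \ref{Finite}}\label{S5}

Theorem \ref{Ratios} gives (iii)$\Rightarrow$(ii), since deterministic points do not affect $(F_n)$. The implication (ii)$\Rightarrow$(i) is trivial.

\emph{Step 1: {\rm(i)} implies {\rm(iii)}.} Divide out the frozen zeros. Let $N'\le N$ be the number of remaining points, and let $D$ now denote their characteristic polynomial. We may assume $N'\ge1$. By Theorem \ref{Kernel}, the law of these points, listed in random order, is
\[
\frac1{N'!}\det[K(y_a,y_b)]_{a,b=1}^{N'}\,\mu^{\otimes N'}(dy).
\]
Now $r^\circ(z,i)$ is a polynomial in $z$ of degree less than $N'$, and its coefficients are bounded by a deterministic constant. So \eqref{K} gives
\[
K(z,y)=\sum_{l=1}^{N'}z^{N'-l}\varphi_l(y),\qquad |\varphi_l(y)|\le\frac{C}{|R(y,i)|},
\]
with real $\varphi_l$. Therefore $\det[K(y_a,y_b)]=\Delta_{N'}(y)\det[\varphi_l(y_b)]$. This is \eqref{PE} with $\nu=\mu$, once integrability is checked.

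The polynomial $B(y,i)=(i-y)R(y,i)$ has no real zeros and has degree at most $N'$. Suppose its degree were smaller than $N'$. With $y'=2y\to\infty$, the right side of \eqref{pos} would be $O(y^{2N'})$. But the left side is asymptotic to $2^{N'}y^{2N'+1}\E|D(i)|^{-2}$, a contradiction. Hence $|R(y,i)|\ge c(1+|y|)^{N'-1}$ on $\R$. So $(1+|y|)^{N'-1}\varphi_l(y)$ is bounded, and $\mu$ is finite. This proves (iii).

If the points have a density, none is frozen and $\mu$ has a density, which can be absorbed into the $\varphi_l$.

\emph{Step 2: {\rm(ii)} is equivalent to {\rm(iv)}.} Let $Y=\max_k|x_k|$. For $0\le q<N$, let $c_q(f)$ be the coefficient of $z^{N-1-q}$ in $\cL f$. We use Hermite interpolation when points coincide. For fixed $q_1,\dots,q_n$ put
\[
\delta(f_1,\dots,f_n)=\E\det[c_{q_j}(f_k)]-\det[\E c_{q_j}(f_k)].
\]
If the expectation commutes with all minors of a random matrix, it still does after a deterministic matrix is added. This follows from the Laplace expansion, as noted in \cite{BOS}. Since $r^\circ(z,w)=-\cL[(w-x)^{-1}](z)$, condition (ii) says that all $\delta$ vanish on the functions $f_k=(w_k-x)^{-1}$.

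For $k<N$, the number $c_q(x^k)$ is deterministic. Cramer's rule and the bialternant formula give $c_q(x^{N+p})=(-1)^qs_{(p|q)}$, while $s_{(p|q)}=0$ for $q\ge N$. By Giambelli's formula $s_\lambda=\det[s_{(p_j|q_k)}]$, condition (iv) therefore says that all $\delta$ vanish on monomials.

Newton's interpolation formula and the Hermite--Genocchi bound for divided differences give
\[
|c_q(e^{-itx})|\le C(1+Y)^N(1+|t|)^Ne^{|\im t|\,Y}.
\]
So $h(t)=\delta(e^{-it_1x},\dots,e^{-it_nx})$ is holomorphic for $\sum_k|\im t_k|<\varepsilon$ and polynomially bounded on $\R^n$. Up to non-zero factors, its Taylor coefficients at $0$ are the values of $\delta$ on monomials. Moreover
\[
\frac1{w-x}=-i\int_0^{\pm\infty}e^{it(w-x)}\,dt\qquad(\pm\im w>0),
\]
so the values of $\delta$ on the functions $(w_k-x)^{-1}$ are the Laplace transforms of $h$ over the orthants of $\R^n$. Thus (ii) and (iv) are both equivalent to $h\equiv0$ for all $n$ and all $q_1,\dots,q_n$. \qed

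\section{Proofs of Proposition \ref{Conc} and Theorem \ref{Limit}}\label{S6}

\subsection{Proof of Proposition \ref{Conc}}
By Theorem \ref{Ratios}, $(F_2)$ holds, and hence so does \eqref{key}. Put $v=\bar w$ there and let $z\to\bar w$. This gives
\[
|R(w,\bar w)|^2=-\E|G(w)-\E G(w)|^2+\frac1{4(\im w)^2},
\]
which is \eqref{var}.

Now let $\xi=\re[cG(w)]$. For real $\theta$ we have $e^{\theta\xi}=\prod_kg(x_k)$ with $g$ positive and bounded. Tilting the ensemble by $e^{\theta\xi}$ replaces $\varphi_l$ by $g\varphi_l$, and so gives another polynomial ensemble. The second derivative of $\theta\mapsto\log\E e^{\theta\xi}$ is the variance of $\xi$ in the tilted ensemble. By \eqref{var} it is at most $|c|^2/(4(\im w)^2)$. Integrating twice from $\theta=0$ to $\theta=1$ gives \eqref{subg}. \qed

\subsection{Proof that (b) implies (a)}
Let $G_p=\Psi_p'/\Psi_p$. The variables $G_p(i)$ converge in law, so they are tight. By \eqref{var} their variances are at most $1/4$, so their means are bounded. Then \eqref{subg} gives $\sup_p\E e^{c|G_p(i)|}<\infty$ for every $c$.

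By Fatou's lemma and Lemma \ref{LP}, $\Psi$ is admissible. By the same lemma, the products $\prod_j\Psi_p(z_j)/\Psi_p(w_j)$ are uniformly integrable, so their averages converge. Each $\Psi_p$ satisfies $(F_n)$, and hence so does $\Psi$.

\subsection{Proof that (a) implies (b)}
We use the following construction of Olshanski and Vershik \cite{OV}. Let $\Phi$ be a function \eqref{Had} with $\Phi(0)=1$. Define the infinite Hermitian matrix
\[
H=\gamma_1\mathbf 1+\sqrt{\gamma_2}\,W+\sum_k\alpha_k(\xi_k\xi_k^*-\mathbf 1),
\]
where $W$ is a GUE matrix with $\E W_{11}^2=1$ and the $\xi_k$ are standard complex Gaussian vectors, all independent. The $N\times N$ corner $H_N$ is unitarily invariant in law. For a Hermitian matrix $T$ with eigenvalues $t_1,\dots,t_N$, a Gaussian integration gives
\begin{equation}\label{cf}
\E e^{i\Tr TH_N}=\prod_{j=1}^N\frac1{\Phi(it_j)}.
\end{equation}
Building on \cite{OV,BO}, Assiotis \cite[Section 3.1]{As} proved that almost surely
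\begin{equation}\label{corner}
\det(\mathbf 1-zH_N/N)\longrightarrow\Phi(z)\quad\text{locally uniformly as }N\to\infty.
\end{equation}
We shall take $\Phi$ random and show that $(F_N)$ makes the eigenvalues of $H_N$ a polynomial ensemble.

\emph{Step 1.} Translate $\Psi$ so that $0$ is not an atom of $\mu$, and normalise it by $\Psi(0)=1$. For $\varepsilon>0$ put $\Phi(z)=e^{-\varepsilon z^2/2}\Psi(z)$. This function also satisfies (a), and \eqref{Had} shows that $|\Phi(it)|\ge e^{\varepsilon t^2/2}$ for real $t$. Sample $\Phi$, and then sample $H$ given $\Phi$. By \eqref{cf} the characteristic function of $H_N$ is
\[
\chi(t)=\E\prod_{j=1}^N\frac1{\Phi(it_j)},\qquad|\chi(t)|\le e^{-\varepsilon|t|^2/2}.
\]

\emph{Step 2.} Let $\Phi_k$ be the Taylor polynomial of $\Phi$ at $0$ of order $k$. The coefficient of $z^k$ in $\Phi(z)/((w-z)\Phi(w))$ is $w^{-k-1}\Phi_k(w)/\Phi(w)$. In $(F_N)$ for $\Phi$, take the coefficient of $z_1^0z_2^1\cdots z_N^{N-1}$ and multiply by $\prod_jw_j^N$. Since $\Phi(0)=1$, row operations give
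\[
\det[w_j^{N-1-k}\Phi_k(w_j)]=\Delta_N(w),
\]
where $0\le k<N$ and $1\le j\le N$. Hence, for non-zero real $t_j$,
\begin{equation}\label{slater}
\Delta_N(it)\,\chi(t)=\det[\psi_k(t_j)],\qquad
\psi_k(t)=(it)^{N-1-k}\,\E\frac{\Phi_k(it)}{\Phi(it)}.
\end{equation}
As $\chi$ is continuous and $\chi(0)=1$, this determinant is non-zero at some point $t^0$ with non-zero coordinates. By Cramer's rule, each $\psi_k(t)$ is a fixed linear combination of the $N$ determinants obtained by replacing one coordinate of $t^0$ by $t$. So
\[
|\psi_k(t)|\le C(1+|t|)^{N-1}e^{-\varepsilon t^2/2}.
\]
The Fourier transforms $\varphi_k(y)=\int e^{-ity}\psi_k(t)\,dt$ are therefore bounded and continuous. They are real because $\psi_k(-t)=\overline{\psi_k(t)}$.

\emph{Step 3.} The function $\chi$ is integrable over the Hermitian matrices. Apply Fourier inversion, the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} and Weyl's integration formula. The eigenvalues of $H_N$ then have density proportional to
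\[
\Delta_N(y)\int_{\R^N}\Delta_N(t)\chi(t)\det[e^{-it_jy_l}]\,dt .
\]
By \eqref{slater} and Andr\'eief's formula, this is proportional to $\Delta_N(y)\det[\varphi_k(y_l)]$.

Condition on the event that $\rho^{-1}\le|y_l|\le\rho$ for all $l$. Its probability tends to $1$ as $\rho\to\infty$, and conditioning only multiplies each $\varphi_k$ by an indicator function. The zeros of $\det(\mathbf 1-zH_N/N)$ are $x_l=N/y_l$, and $\Delta_N(y)$ is a constant multiple of $\Delta_N(x)\prod_lx_l^{1-N}$. So, conditionally, these zeros form a polynomial ensemble with bounded, compactly supported functions.

Now let $\rho\to\infty$, then $N\to\infty$ using \eqref{corner}, and then $\varepsilon\to0$. Convergence in law is metrisable, so a diagonal sequence converges. Undoing the translation and normalising at $i$ gives (b) with $b_p=0$. \qed

\section{Two examples}\label{S7}

\begin{example}\label{Ex1}
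We use Stieltjes' example of an indeterminate moment problem. Let $\omega(x)=x^{-1}e^{-(\log x)^2/2}$ on $(0,\infty)$. All moments of $\omega(x)\sin(2\pi\log x)$ vanish. For $N\ge2$ consider the probability density
\[
\frac1Z\,\Delta_N(x)^2\prod_{k=1}^N\omega(x_k)\,\Big(1+\prod_{k=1}^N\sin(2\pi\log x_k)\Big).
\]
It is the orthogonal polynomial ensemble with weight $\omega$ plus the perturbation $Z^{-1}\Delta_N(x)\det[\psi_a(x_k)]$, where $\psi_a(x)=x^{N-a}\omega(x)\sin(2\pi\log x)$. The perturbation changes no polynomial average. So the process has all moments and is Giambelli compatible by \cite{BOS}.

By \eqref{border}, the perturbation adds to the left side of $(F_n)$ the term
\[
\frac{N!}{Z}\det\begin{bmatrix}(w_k-z_j)^{-1}&z_j^{N-l}\\[1mm] \int\psi_a(x)(w_k-x)^{-1}dx&0\end{bmatrix}.
\]
The zero block has size $N\times N$, so this term vanishes for $n<N$. In particular $R$ is unchanged, and $(F_n)$ holds for all $n<N$. For $n=N$ the term equals
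\[
\pm\frac{N!}{Z}\,\Delta_N(z)\det\Big[\int\frac{\psi_a(x)\,dx}{w_k-x}\Big].
\]
This is not identically zero, since the $\psi_a$ are linearly independent. So $(F_N)$ fails, and the process is not a polynomial ensemble.
\end{example}

\begin{example}\label{Ex2}
For a point process $X$ and $b>0$, Bufetov and Lazag \cite{BL} specialise the power sums by
\[
p_k\longmapsto\sum_{x\in X}(x+ib)^{-k}-\E\sum_{x\in X}(x+ib)^{-k}.
\]
Their conjecture states that, if the images of all symmetric functions are integrable, then Giambelli compatibility forces $X$ to be determinantal.

Take $X=\mathbb Z+u$ with $u$ uniform on $[0,1)$. With symmetric summation,
\[
\sum_{x\in X}\frac1{x+ib}=\pi\cot\pi(u+ib)=-\pi i-2\pi i\sum_{m\ge1}e^{2\pi im(u+ib)}.
\]
Differentiating in $u$, we see that the image of each $p_k$ is an absolutely convergent Fourier series with strictly positive frequencies. Every non-empty product of these images is bounded and has mean zero. Hence $\E s_\lambda=0$ for all $\lambda\ne\varnothing$, and the process is Giambelli compatible.

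It is not determinantal. Its second correlation measure is non-zero and lives on the lines $x-y\in\mathbb Z\setminus\{0\}$. The process has no fixed atoms, so only the non-atomic part of a reference measure could contribute, and the square of that part gives these lines measure zero. The conjecture fails because the specialisation sees only one half-plane, whereas the proof of Theorem \ref{Kernel} compares the two.
\end{example}

\appendix
\section{Properties of Laguerre--P\'olya functions}\label{App}

\begin{lem}\label{LP}
Let $\Psi$ be a Laguerre--P\'olya function with zero counting measure $X$, and put $G=\Psi'/\Psi$ and $\Gamma=|G(i)|$. Let $\Omega\subset\C$ be bounded and open, and let $\Omega'\subset\C\setminus\R$ be compact. There is a constant $C$, depending only on $\Omega$ and $\Omega'$, such that
\begin{gather*}
\sup_{z\in\Omega,\,w\in\Omega'}\Big|\frac{\Psi(z)}{\Psi(w)}\Big|\le e^{C\Gamma},\qquad
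\int_\Omega|G|\le C\Gamma,\qquad X(\Omega)\le C\Gamma,\\
\Gamma\le C\max_{z\in\{2i,\,i+1,\,i-1\}}\Big|\log\Big|\frac{\Psi(z)}{\Psi(i)}\Big|\Big| .
\end{gather*}
Here the integral is with respect to area. In particular, a random $\Psi$ is admissible if and only if $\E e^{c\Gamma}<\infty$ for all $c$.
\end{lem}

\begin{proof}
By Fatou's lemma and Hurwitz's theorem, it suffices to treat polynomials. All sums below run over the zeros $x$. Put
\[
\eta=\sum|i-x|^{-2}=-\im G(i)\le\Gamma .
\]
This bounds $X(\Omega)$. Next,
\[
|G(w)-G(i)|\le|w-i|\sum\frac1{|w-x|\,|i-x|}.
\]
The integral of $|w-x|^{-1}$ over $\Omega$ is at most $C/|i-x|$, which gives the bound on $\int_\Omega|G|$. For $w\in\Omega'$ we have $|w-x|\ge c|i-x|$, so $|G(w)|\le C\Gamma$ there. The inequality $\log|1+u|\le\re u+|u|^2/2$ gives
\begin{equation}\label{logb}
\log\Big|\frac{\Psi(z)}{\Psi(w)}\Big|\le\re\big[(z-w)G(w)\big]+\frac{|z-w|^2}2\sum\frac1{|w-x|^2},
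\end{equation}
and the first bound follows. Finally,
\[
\log\Big|\frac{\Psi(2i)}{\Psi(i)}\Big|=\frac12\sum\log\Big(1+\frac3{1+x^2}\Big)\ge\eta\log2,
\]
while \eqref{logb} gives $\mp\re G(i)\le\eta/2-\log|\Psi(i\pm1)/\Psi(i)|$. Together these prove the last bound.
\end{proof}

\begin{lem}\label{Frozen}
Every admissible $\Psi$ factors as $\Psi_0\Psi_1$, where $\Psi_0$ is a deterministic Laguerre--P\'olya function and $\Psi_1$ is admissible and has no frozen zeros. If $\Psi$ is a polynomial, both factors can be taken to be polynomials.
\end{lem}

\begin{proof}
Let $m(y)$ be the essential infimum of the multiplicity of $y$ as a zero of $\Psi$. Then $m(y)\le\mu(\{y\})$, so Lemma \ref{LP} shows that $m(y)>0$ on a locally finite set only. Almost surely $\Psi$ vanishes to order at least $m(y)$ at all these points, and hence $\sum_ym(y)/(1+y^2)<\infty$. Let $\Psi_0$ be the canonical product with these zeros, or the monic polynomial if they are finite in number. By \eqref{Had}, $\Psi_1=\Psi/\Psi_0$ is a Laguerre--P\'olya function. Its ratios differ from those of $\Psi$ by deterministic factors, and it has no frozen zeros by the definition of $m$.
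\end{proof}

\end{document}
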